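\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CDI}{\dot C_{\mathrm{DI}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Binary expansions achieve the deterministic identification
capacity of Bernoulli and related channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Colomer, Deppe, Boche and Winter showed that the linearithmic
deterministic identification (DI) capacity of the Bernoulli channel is
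$\frac12$, and that this rate is achievable over every channel whose
image contains a continuous curve. Their code is a hierarchy of
spherical packings, rotated at random to fit into the input cube. We
give a short elementary proof of the same theorem. A code word is a
vector of binary expansions whose digit planes belong to an ordinary
binary code, and we keep only code words whose planes have one common
Gram matrix. The receiver correlates the output with each plane. The
analysis consists of a greedy count, the pigeonhole principle, one
inner-product computation and Hoeffding's inequality. The same code
attains the optimal rate-reliability tradeoff at leading order for small
error exponents, now including constant ones.
\end{abstract}

\section{Introduction}
In identification \cite{AD}, the receiver has one message in mind and
must decide whether it is the one that was sent. The problem is called
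\emph{deterministic identification} (DI) when the encoder may not use
randomness. Below, $W:\cX\to\cY$ is a memoryless channel and $\log$ is
to base $2$.

\begin{definition}
An $(n,N,\lambda_1,\lambda_2)$ DI code for $W$ assigns to each of $N$
messages $m$ a word $u_m\in\cX^n$ and an acceptance region
$\cD_m\subset\cY^n$, so that whenever $m'\neq m$,
\[
W^n(\cD_m|u_m)\geq1-\lambda_1,\qquad W^n(\cD_m|u_{m'})\leq\lambda_2 .
\]
\end{definition}

With a continuous input alphabet, $\log N$ can be of order $n\log n$
\cite{SPBD,finite}. A rate $\dot R$ is \emph{achievable} if there are
codes, one for each large $n$, with $\lambda_1,\lambda_2\to0$ and
$\log N/(n\log n)\to\dot R$. The \emph{linearithmic capacity} $\CDI(W)$
is the supremum of the achievable rates.

For the Bernoulli, Poisson and Gaussian channels $B$, $P$ and $G$, this
capacity was for some time only known to lie between $\frac14$ and
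$\frac12$ \cite{SPBD,finite,VDB}. The galaxy codes of \cite{galaxy}
reached $\frac38$ for $G$, and the layered spherical codes of
\cite{Gauss} reached $\frac12$. Huffmann and Boche \cite{HB} later
obtained $\frac12$ for Gaussian noise with memory, using lattice
theory.\footnote{Only the concluding summary of \cite{HB} was available
for this work. A further presentation of the layered codes, cited in
\cite{commit}, was not available. No comparison with the details of
either is claimed.}

Colomer, Deppe, Boche and Winter \cite{source} adapted the layered codes
to the Bernoulli channel. Their main theorem states that
\begin{equation}\label{eq:main1}
\CDI(W)\geq\tfrac12
\end{equation}
whenever the image of $W$ contains a non-trivial continuous curve, and
that
\begin{equation}\label{eq:main2}
\CDI(W)=\tfrac12\quad\text{for }W=B,\ B|_{[a,b]},\ Q,\ P,\ G .
\end{equation}
Here $B|_{[a,b]}$ is $B$ with inputs restricted to an interval, and $Q$
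is any discrete-output channel whose image contains such a curve and has
Minkowski dimension $1$. The proof nests spherical packings in
successively orthogonal subspaces, with radii $n^{(1-\delta)/2^\ell}$,
and estimates how far the inner layers displace the projections of the
outer ones. It then uses a Haar-random rotation, concentration on the
sphere and expurgation to obtain code words inside the cube.

In this paper we prove \eqref{eq:main1} and \eqref{eq:main2} without any
of those steps. Our code words lie on a uniform grid in the cube, and
the construction has a single parameter, the number of binary digits.
The error probabilities are at least as small as in \cite{source}.
Hoeffding's inequality is the only substantial result that we quote; the
reduction between channels and the converse bounds are proved as well.

Several ingredients are borrowed. A layered code with a separate test
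for each layer, in which a wrong message is caught where it departs from
the right one, is the idea of \cite{galaxy,Gauss,source}. The use of
Hoeffding's inequality for these tests is from \cite{source}. The
reduction to $B|_{[a,b]}$ and the converse follow \cite{finite}.
Protecting each digit plane by a binary code is multilevel coding
\cite{IH}, and Hamming-distance codes were used for DI at rate $\frac14$
in \cite{VDB}. Our pigeonhole step is the familiar passage to a
constant-composition subcode \cite{CK}; compare also the restriction to
words of similar output entropy in \cite{finite}. The new point is
Proposition~\ref{prop:sep}: once the Gram matrix of the digit planes is
fixed, the planes themselves separate the code words.

Sections~\ref{sec:model} and \ref{sec:prelim} fix the channel model and
the tools. Section~\ref{sec:code} contains the code and the capacity
theorem, and Section~\ref{sec:PG} treats $P$ and $G$.
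Section~\ref{sec:RR} derives the rate-reliability tradeoff, and
Section~\ref{sec:concl} concludes.

\section{Channel model}\label{sec:model}
On input $x\in[0,1]$, the \emph{Bernoulli channel} $B$ outputs $1$ with
probability $x$ and $0$ otherwise. For $0\leq a<b\leq1$, the channel
$B|_{[a,b]}$ admits only inputs in $[a,b]$. We write $s:=b-a$.

The \emph{image} of a channel $W$ is the set of its output distributions
$W_x=W(\cdot|x)$. As in \cite{source}, $W$ is called
\emph{Bernoulli-reducible} if its image contains a non-constant curve
$(\mu_t)_{t\in[0,1]}$, continuous in total variation.\footnote{Weak
continuity on a metric space $\cY$ is also enough. In
Lemma~\ref{lem:red}, replace the indicator by a continuous function
$\cY\to[0,1]$ whose mean varies along the curve. Our error analysis only
needs independent outputs in $[0,1]$ whose means are the input letters.}

\begin{lemma}[cf.\ \cite{finite}]\label{lem:red}
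If $W$ is Bernoulli-reducible, there are $a<b$ such that every DI code
for $B|_{[a,b]}$ gives a DI code for $W$ with the same parameters.
\end{lemma}
\begin{proof}
Choose an event $\cS\subset\cY$ for which $t\mapsto\mu_t(\cS)$ is not
constant. This function is continuous, so its range is an interval
$[a,b]$ with $a<b$. For each $p\in[a,b]$ pick an input $x_p$ with
$W(\cS|x_p)=p$. Sending $x_p$ in place of $p$, and recording only
whether the output lies in $\cS$, turns $W$ into $B|_{[a,b]}$.
\end{proof}

For the converse we use the fidelity $F(\mu,\nu)=\int\sqrt{d\mu\,d\nu}$
and the Hellinger distance $h=\sqrt{2-2F}$. For discrete outputs, $h$ is
the Euclidean distance between the vectors $\sqrt\mu$ and $\sqrt\nu$.
Let $\Gamma(\epsilon)$ be the least number of cells in a partition of
the image of $W$ into cells of $h$-diameter less than $\epsilon$, and put
\[
d_M(W):=\liminf_{\epsilon\to0}
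\frac{\log\Gamma(\epsilon)}{\log(1/\epsilon)} .
\]
This is the lower Minkowski dimension of the square-root image, the
dimension that appears in the converse of \cite{finite} invoked in
\cite{source}. The vectors $\sqrt{B_x}$ trace a quarter circle, so
$d_M(B|_{[a,b]})=1$.

\section{Preliminaries and strategy intuition}\label{sec:prelim}
Hoeffding's inequality \cite{Hoeffding} says that a sum of $n$
independent random variables, each confined to an interval of length
$1$, exceeds its mean by $\tau>0$ or more with probability at most
$e^{-2\tau^2/n}$. If $Y$ is the output of $B$ on input $u\in[0,1]^n$,
then $Y$ has mean $u$. Hence, for every sign vector $v\in\{\pm1\}^n$,
\begin{equation}\label{eq:hoeffding}
\Pr\{\ip{Y-u}{v}\geq\tau\}\leq e^{-2\tau^2/n}.
\end{equation}

We also need Gilbert's greedy code \cite{Gilbert}.

\begin{proposition}\label{prop:gilbert}
For all integers $n,L\geq1$ there is a set $\cC\subset\{\pm1\}^n$ with
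pairwise Hamming distances at least $n/L$ and
$|\cC|\geq2^n(eL)^{-n/L}$.
\end{proposition}
\begin{proof}
Pick words one at a time, each time deleting all words at distance less
than $n/L$ from the one picked. A step deletes at most
\[
\sum_{j<n/L}\binom nj\leq L^{n/L}\sum_{j=0}^n\binom nj L^{-j}
\leq(eL)^{n/L}
\]
of the $2^n$ words, since $(1+1/L)^n\leq e^{n/L}$.
\end{proof}

The strategy is as follows. Write each letter with $L$ binary digits
$\pm1$, and call the vector of all $\ell$-th digits the $\ell$-th
\emph{plane}. After the earlier planes are subtracted, the $\ell$-th
plane is the sign pattern of the remainder, whose entries have modulus
at least $2^{-L}$. A vector correlates best with its own sign pattern,
and the correlation is then its $\ell^1$ norm. A pattern with $n/L$
wrong signs loses at least $n2^{-L}/L$. This loss exceeds the noise
level $\sqrt n$ until $L$ is nearly $\frac12\log n$.

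A wrong code word could make up the loss only by having a remainder of
larger norm. But these norms are determined by the inner products
between the planes, and fixing all of those costs only $O(\log^3n)$
bits.

\section{Optimal DI code for the Bernoulli channel}\label{sec:code}

\subsection{Code book description}\label{ssec:book}
Fix $n,L\geq1$ and take $\cC$ from Proposition~\ref{prop:gilbert}. Sort
the tuples $c=(c_1,\dots,c_L)\in\cC^L$ by their Gram matrix
$(\ip{c_k}{c_\ell})_{k,\ell}$, and let the message set $\cM$ be a largest
class. Each entry of the matrix takes one of $n+1$ values, so
\begin{equation}\label{eq:size}
N:=|\cM|\geq\frac{|\cC|^L}{(n+1)^{L^2}}
\geq\frac{(2^L/(eL))^n}{(n+1)^{L^2}} .
\end{equation}
The code word of $c\in\cM$ is
\begin{equation}\label{eq:word}
u_c:=\frac{a+b}{2}\,(1,\dots,1)+\frac s2\sum_{k=1}^L2^{-k}c_k .
\end{equation}
It lies in $[a,b]^n$ because $\sum_k2^{-k}<1$. Put
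$\tau:=sn/(L2^{L+1})$.

\begin{proposition}\label{prop:sep}
Let $c\neq c'$ be in $\cM$, and let $\ell$ be the first index with
$c_\ell\neq c'_\ell$. Then $\ip{u_c-u_{c'}}{c_\ell}\geq2\tau$.
\end{proposition}
\begin{proof}
The planes before $\ell$ cancel, and
$\ip{c_k}{c_\ell}=\ip{c'_k}{c'_\ell}$ for all $k$. Therefore
\[
\ip{u_c-u_{c'}}{c_\ell}
=\frac s2\sum_{k=\ell}^L2^{-k}\ip{c'_k}{c'_\ell-c_\ell}.
\]
The vector $c'_\ell-c_\ell$ equals $2c'_\ell$ in the $d\geq n/L$
positions where the two planes differ, and is zero elsewhere. So the
inner product on the right is $2d$ for $k=\ell$, and at least $-2d$ for
$k>\ell$. The right-hand side is thus at least
\[
sd\Bigl(2^{-\ell}-\sum_{k=\ell+1}^L2^{-k}\Bigr)=sd\,2^{-L}\geq2\tau .
\qedhere
\]
\end{proof}

\subsection{Decoder and error analysis}
The receiver accepts $c$ if no plane of $c$ shows a deficit of $\tau$:
\begin{equation}\label{eq:decoder}
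\cD_c:=\{y:\ \ip{y-u_c}{c_\ell}>-\tau\ \text{ for }\ell=1,\dots,L\}.
\end{equation}

\begin{proposition}\label{prop:code}
The pairs $(u_c,\cD_c)$, $c\in\cM$, form an $(n,N,L\lambda,\lambda)$ DI
code for $B|_{[a,b]}$, with
\begin{align*}
\lambda&=\exp\Bigl(-\frac{s^2n}{2L^24^L}\Bigr),\\
\log N&\geq nL-n\log(eL)-L^2\log(n+1).
\end{align*}
\end{proposition}
\begin{proof}
The size bound is \eqref{eq:size}, and $\lambda=e^{-2\tau^2/n}$. If $c$
is sent, each of the $L$ tests in \eqref{eq:decoder} fails with
probability at most $\lambda$, by \eqref{eq:hoeffding} with
$v=-c_\ell$. If $c'\neq c$ is sent, take $\ell$ from
Proposition~\ref{prop:sep}. Then $Y\in\cD_c$ implies
\[
\ip{Y-u_{c'}}{c_\ell}=\ip{Y-u_c}{c_\ell}+\ip{u_c-u_{c'}}{c_\ell}>\tau ,
\]
which has probability at most $\lambda$ by \eqref{eq:hoeffding}.
\end{proof}

\subsection{Achieving the rate one half}

\begin{theorem}\label{thm:main}
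Let $W$ be $B|_{[a,b]}$, or any other Bernoulli-reducible channel. For
all large $n$, there is a DI code for $W$ with
$\lambda_1,\lambda_2\leq e^{-2(\log n)^2}$ and
\[
\log N=\tfrac12\,n\log n-O(n\log\log n).
\]
In particular, $\CDI(W)\geq\frac12$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:red} it suffices to treat $B|_{[a,b]}$. Apply
Proposition~\ref{prop:code} with
\[
L=\bigl\lfloor\tfrac12\log n-3\log\log n\bigr\rfloor .
\]
Then $L^24^L\leq n/(4(\log n)^4)$, so
$\lambda\leq e^{-2s^2(\log n)^4}$ and
$L\lambda\leq e^{-2(\log n)^2}$ for large $n$. The size bound gives
$\log N\geq\frac12n\log n-4n\log\log n-O(n)$, while trivially
$\log N\leq nL\leq\frac12n\log n$.
\end{proof}

\subsection{Converse and broader families of channels}
The matching upper bounds are known \cite{finite,VDB}. They all follow
from one observation.

\begin{lemma}\label{lem:conv}
In a DI code with $\lambda_1,\lambda_2\leq\frac1{16}$, the words $u,u'$
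of two different messages satisfy
$\sum_{i=1}^nh(W_{u_i},W_{u'_i})^2\geq1$.
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality on the acceptance region of $u$ and
on its complement. This bounds the fidelity of the two output
distributions by $\sqrt{\lambda_2}+\sqrt{\lambda_1}\leq\frac12$. With
$h_i=h(W_{u_i},W_{u'_i})$, the same fidelity equals
$\prod_i(1-h_i^2/2)\geq1-\frac12\sum_ih_i^2$.
\end{proof}

\begin{corollary}\label{cor:Q}
Every Bernoulli-reducible channel $Q$ with $d_M(Q)\leq1$ has
$\CDI(Q)=\frac12$. In particular,
$\CDI(B)=\CDI(B|_{[a,b]})=\frac12$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives the lower bound. For the upper bound,
partition the image into $\Gamma(\epsilon)$ cells of diameter less than
$\epsilon$, and let $n=\lfloor\epsilon^{-2}\rfloor$. By
Lemma~\ref{lem:conv}, two code words cannot fall into the same cell in
every position. Hence $N\leq\Gamma(\epsilon)^n$. Letting $\epsilon\to0$
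along a sequence that attains the limit inferior in $d_M$ shows that
every achievable rate is at most $d_M(Q)/2$.
\end{proof}

\section{Special examples: Poisson and Gaussian channels}\label{sec:PG}
On input $x\geq0$, the channel $P$ outputs a Poisson variable of mean
$x$. On input $x\in\mathbb R$, the channel $G$ outputs a normal variable
of mean $x$ and variance $\sigma^2>0$. The cost of a letter is $x$ for
$P$ and $x^2$ for $G$. A peak constraint bounds the cost of every letter
by $A>0$, and an average constraint bounds the total cost of a word by
$nA$.

\begin{theorem}\label{thm:PG}
Under a peak constraint, an average constraint, or both,
$\CDI(P)=\CDI(G)=\frac12$. The rate $\frac12$ is achieved with the error
bounds of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
For achievability, use only letters of cost at most $A$ (the smaller
bound, if there are two). For $P$, take $[a,b]=[e^{-A},1]$, send
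$-\ln p$ in place of each letter $p$ of \eqref{eq:word}, and record
whether the count is zero. For $G$, record whether the output is
positive; the probability of this event is continuous and strictly
increasing in $x\in[-\sqrt A,\sqrt A]$. Both procedures simulate a
restricted Bernoulli channel, so Theorem~\ref{thm:main} applies.

For the converse, let $\phi(x)=\sqrt x$ for $P$ and
$\phi(x)=x/(2\sigma)$ for $G$. In both cases a direct computation gives
\[
F(W_x,W_{x'})=e^{-(\phi(x)-\phi(x'))^2/2},
\]
whence $h(W_x,W_{x'})\leq|\phi(x)-\phi(x')|$. Apply $\phi$ letterwise to
the code words. By Lemma~\ref{lem:conv}, the resulting points are at
pairwise Euclidean distance at least $1$. Under either constraint they
lie in a ball of radius $\sqrt{Kn}$, where $K=A$ for $P$ and
$K=A/(4\sigma^2)$ for $G$. The open balls of radius $\frac12$ around
them are disjoint, so comparing volumes gives
$N\leq(1+2\sqrt{Kn})^n$. Thus $\log N\leq\frac12n\log n+O(n)$.
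\end{proof}

Theorem~\ref{thm:main}, Corollary~\ref{cor:Q} and Theorem~\ref{thm:PG}
together prove \eqref{eq:main1} and \eqref{eq:main2}.

\section{Rate-reliability tradeoff}\label{sec:RR}
Suppose now that both errors must be at most $2^{-nE}$, and let
$R=\frac1n\log N$. For finite-output channels of dimension $1$ and small
$E$, the converse of \cite{RR} is
$R\leq(\frac12+o(1))\log\frac1E$. The code of \cite{source} matches this
at leading order, but only for exponents that vanish as $n$ grows. The
restriction comes from shrinking the spheres to fit the cube, and it
does not arise for \eqref{eq:word}.

\begin{theorem}\label{thm:RR}
For every Bernoulli-reducible channel there is $E_0>0$ such that,
whenever $1/n\leq E\leq E_0$, there is an $(n,N,2^{-nE},2^{-nE})$ DI
code with
\[
R\geq\frac12\log\frac1E-3\log\log\frac1E-O(1),
\]
where the implied constant is absolute.
\end{theorem}
\begin{proof}
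Put $\Lambda=\log(1/E)$ and
$L=\lfloor\frac12\Lambda-2\log\Lambda\rfloor$. Choose $E_0$ so small
that $L\geq1$ and $2s^2\Lambda\geq1$. Since $L\leq\Lambda/2$ and
$4^L\leq1/(E\Lambda^4)$, the exponent in Proposition~\ref{prop:code}
satisfies
\[
\frac{s^2n}{2L^24^L}\geq2s^2\Lambda^2\,nE\geq L\,nE .
\]
As $nE\geq1$, we obtain $L\lambda\leq(Le^{-L})^{nE}\leq2^{-nE}$. The
rate is at least $L-\log(eL)-L^2\log(n+1)/n$, and the last term is
bounded because $L\leq\frac12\log n$. Lemma~\ref{lem:red} transfers the
code to the given channel.
\end{proof}

\section{Conclusions and discussion}\label{sec:concl}
The capacity theorem of \cite{source} follows from writing the input
letters in binary. The value $\frac12$ then has a direct reading: each
digit plane carries almost $n$ bits, and about $\frac12\log n$ planes
stay above the noise. Equality of Gram matrices, obtained by counting,
does the work that orthogonality between layers does in
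\cite{Gauss,source}.

Like the codes of \cite{source}, ours are not claimed to be efficiently
constructible, since they rely on a greedy choice and on the pigeonhole
principle. The construction also uses only one curve in the channel
image, so it does not settle the capacity of channels with $d_M\neq1$.

\end{document}
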